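\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cN}{\mathscr N}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cD}{\mathscr D}
\newcommand{\cA}{\mathscr A}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
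\newcommand{\rb}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\SCP}{{\rm(SCP)}}

\begin{document}

\title[Stationary solutions and the resolvent]
{Stationary solutions of the stochastic Cauchy problem and the resolvent on the imaginary axis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the stationary solutions of the stochastic Cauchy problem
$$dU(t)=AU(t)\,dt+B\,dW_H(t),\quad t\in\R,$$
where $A$ generates an arbitrary $C_0$-semigroup on a separable Banach space $E$. The semigroup need not be bounded or hyperbolic, and the solutions need not be adapted or have finite moments. If $\sigma(A)\cap i\R$ has Lebesgue measure zero, we prove that a stationary solution exists if and only if
$$\xi\mapsto R(i\xi,A)B$$
represents an element of $\ga(L^2(\R;H),E)$. Every stationary solution is then the sum of one distinguished Gaussian solution and an orbit of the semigroup which is independent of the noise. If $\sigma(A)\cap i\R$ is countable, stationary solutions and invariant measures are unique if and only if $A$ has no imaginary eigenvalues. Neither class of spectral sets can be enlarged.
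\end{abstract}

\maketitle

\section{Introduction}

It is a guiding principle in the theory of evolution equations that the long-time behaviour of a $C_0$-semigroup $S$ should be visible in the resolvent $R(\la,A)$ of its generator near the imaginary axis. The Gearhart--Pr\"uss theorem on hyperbolicity \cite{Pr}, the stability theorem of Arendt, Batty, Lyubich and V\~u \cite{AB,LV}, and the Weiss conjecture on admissibility \cite{We} are all expressions of it. For the stochastic Cauchy problem
\begin{equation*}
dU(t)=AU(t)\,dt+B\,dW_H(t)\tag{SCP}
\end{equation*}
on a Banach space $E$, driven by an $H$-cylindrical Brownian motion, the principle suggests that the resolvent should detect the statistical equilibria. Van Neerven and Weis \cite{NW} showed that an invariant measure exists precisely when $S(\cdot)B$ is $\ga$-radonifying on $\R_+$. Haak and van Neerven \cite{HN} conjectured that, for analytic semigroups with a bounded $H^\infty$-calculus, this can be tested on the operators $\sqrt\la R(\la,A)B$. A square function version of this stochastic Weiss conjecture was proved by Abreu, Haak and van Neerven \cite{AHN} in spaces with property $(\alpha)$.

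The semigroups considered in \cite{AHN} are strongly stable, so that there is at most one equilibrium. For general semigroups two further questions arise.

The first is uniqueness. The convolution of an invariant measure with a probability measure preserved by $S$ is again invariant \cite[Chapter 11]{DZ}, and imaginary eigenvalues of $A$ produce such measures. The classical ways of excluding them restrict the orbits of $S$ or of its adjoint \cite{DZ,Ne01}, or the moments of the measure. Thus Flytzanis \cite{Fl} showed that a Hilbert space operator preserving a non-trivial measure with finite second moment has a unimodular eigenvalue. Without such restrictions, eigenvalues do not tell the whole story. Bayart and Grivaux \cite{BG} gave a Gaussian counterexample in a space of continuous functions, and Zhao \cite{Zh} recently gave a counterexample in Hilbert space, answering \cite[Question 7.3]{GMM}.

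The second question concerns equilibria which anticipate the noise. The scalar equation $dU=U\,dt+dW$ has no invariant measure, but it has the stationary solution $-\int_t^\infty e^{t-r}\,dW(r)$. Stationary solutions in this wider sense were characterised by Brockwell and Lindner \cite{BL} for finite-order equations, and by Spangenberg \cite{Sp} for autoregressive equations in Banach spaces with no spectrum on the unit circle. In continuous time the latter assumption corresponds to hyperbolicity of $S$. This is much stronger than $i\R\subseteq\varrho(A)$, since the spectral mapping theorem fails even for simple perturbations of the wave equation \cite{Re}. We are not aware of an earlier proof that $i\R\subseteq\varrho(A)$ alone excludes multiple invariant measures.

In this paper we answer both questions for arbitrary $C_0$-semigroups, provided the set
$$K:=\{\xi\in\R:\ i\xi\in\sigma(A)\}$$
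is small, and we determine exactly how small it has to be. If $K$ has Lebesgue measure zero, then \SCP\ has a stationary solution if and only if
$$\xi\mapsto R(i\xi,A)B\quad\text{represents an element of}\quad\ga(L^2(\R;H),E),$$
and all stationary solutions can be described (Theorem~\ref{thm:main}). If $K$ is countable, then stationary solutions and invariant measures are unique if and only if $A$ has no imaginary eigenvalues (Theorem~\ref{thm:countable} and Corollaries~\ref{cor:unique} and~\ref{cor:inv}). Both results apply, for instance, to every generator with compact resolvent. Every closed symmetric set of positive measure carries a counterexample to the first result (Example~\ref{ex:positive}), and every uncountable one carries a counterexample to the second (Example~\ref{ex:cantor}).

The difficulty is that a stationary solution has no a priori integrability, so that neither its covariance nor its Fourier transform is available. In Section~\ref{sec:orbits} we show that stationarity alone forces almost every orbit to have a convergent logarithmic integral. By the Beurling--Malliavin theorem, such an orbit is determined by its spectral components. In Section~\ref{sec:eigen} we show that isolated spectral points yield eigenvectors, and in Section~\ref{sec:entropy} that orbits with spectrum of measure zero have no entropy and are therefore independent of the noise. The final Section~\ref{sec:scp} combines this independence with a reflection of the noise in frequency bands to obtain the results on \SCP.

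\section{Stationary orbits}\label{sec:orbits}

In this section and the next two, $E$ is a separable complex Banach space and $A$ is the generator of a $C_0$-semigroup $S$ on $E$. A \emph{complete orbit} is a continuous function $X:\R\to E$ such that $X(t+s)=S(s)X(t)$ for all $t\in\R$ and $s\ge0$. The complete orbits form a closed subspace $\cO$ of the Polish space $C(\R;E)$.

\begin{definition}
A \emph{stationary orbit} is an $\cO$-valued random variable whose law is translation invariant. A Borel probability measure $\nu$ on $E$ is \emph{$S$-invariant} if its image under $S(t)$ equals $\nu$ for all $t\ge0$.
\end{definition}

If $X$ is a stationary orbit, the law of $X(0)$ is $S$-invariant. Every $S$-invariant measure $\nu$ arises in this way. Indeed, Kolmogorov's theorem provides variables $X(n)$, $n\in\Z$, with law $\nu$ and $X(n+1)=S(1)X(n)$, and we put $X(t):=S(t-n)X(n)$ for $n\le t$. Each $X(t)$ then has law $\nu$, which implies stationarity.

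For $f\in C(\R;E)$ let
$$\psi_f(t):=\sup_{s\in\R}\big(\log^+\|f(s)\|-|t-s|\big).$$
This function majorises $\log^+\|f\|$, and it is either identically infinite or $1$-Lipschitz. Let $\cN$ be the set of all $f$ for which
$$\int_\R\frac{\psi_f(t)}{1+t^2}\,dt<\infty .$$
Since $\psi_f(t)$ is lower semicontinuous in $(f,t)$ and $\psi_{f+g}\le\psi_f+\psi_g+\log2$, the set $\cN$ is a translation invariant Borel linear subspace of $C(\R;E)$. Every $f\in\cN$ satisfies $\psi_f(t)=o(|t|)$. For if $\psi_f(t)\ge\eps|t|$ with $\eps<1$ and $|t|\ge1$, then the interval of length $\eps|t|$ centred at $t$ contributes at least a constant times $\eps^2$ to the integral.

The following observation underlies all our results. Its proof is a stationary version of the classical estimate for the Marcinkiewicz integral \cite[Chapter I]{St}.

\begin{theorem}[Non-quasianalyticity]\label{thm:log}
Almost every path of a stationary orbit belongs to $\cN$.
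\end{theorem}

\begin{proof}
Put $M:=\sup_{0\le t\le1}\|S(t)\|$ and $\ell_n:=\log^+\|X(n)\|$. The stationary sequence $\ell_{n+1}-\ell_n$ is bounded above by $\log M$. By the ergodic theorem, $(\ell_n-\ell_0)/n$ and $(\ell_0-\ell_{-n})/n$ converge almost surely in $[-\infty,\infty)$. Both tend to $0$ in probability, so $\ell_n=o(|n|)$ almost surely. As $\log^+\|X(t)\|\le\log M+\ell_{\lfloor t\rfloor}$, the stationary process $\psi:=\psi_X$ is finite. Therefore
$$\E\int_\R\frac{\psi(t)\,dt}{(1+\psi(t)+|t|)^2}
=\E\int_\R\frac{\psi(0)\,dt}{(1+\psi(0)+|t|)^2}
=\E\,\frac{2\psi(0)}{1+\psi(0)}\le2 .$$
It remains to note that $1+\psi(t)+|t|\le(2+\psi(0))(1+|t|)$.
\end{proof}

The \emph{Carleman transform} of $f\in\cN$ is the holomorphic function on $\C\setminus i\R$ given by
$$\widetilde f(\la):=\int_0^\infty e^{-\la t}f(t)\,dt\ \ (\Re\la>0),\qquad
\widetilde f(\la):=-\int_{-\infty}^0e^{-\la t}f(t)\,dt\ \ (\Re\la<0);$$
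see \cite[Section 4.6]{ABHN}. We have no control over $\widetilde f$ near $\pm i\infty$. To compensate for this we use the multiplier theorem of Beurling and Malliavin \cite{BM}, in the form given in \cite{MNH}: \emph{if $\Omega:\R\to[0,\infty)$ is Lipschitz and $\int_\R\Omega(t)(1+t^2)^{-1}\,dt<\infty$, then there is a non-zero $g\in L^2(\R)$ with compactly supported Fourier transform such that $|g|\le e^{-\Omega}$.}

\begin{proposition}\label{prop:entire}
If $f\in\cN$ and $\widetilde f$ extends to an entire function, then $f=0$.
\end{proposition}

\begin{proof}
Choose $g$ for $\Omega(t)=\psi_f(t)+\log(1+t^2)$. Then $gf\in L^1(\R;E)$, and $g(t)=\int_\R k(\xi)e^{-i\xi t}\,d\xi$ with $k$ integrable and compactly supported. For $\eta\in\R$ and $\eps>0$, Fubini's theorem gives
$$\int_\R e^{-i\eta t-\eps|t|}g(t)f(t)\,dt
=\int_\R k(\xi)\big[\widetilde f(\eps+i\xi+i\eta)-\widetilde f(-\eps+i\xi+i\eta)\big]\,d\xi .$$
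The right-hand side tends to $0$ as $\eps\downarrow0$. Hence the Fourier transform of $gf$ vanishes. Since the zeros of $g$ are isolated, $f=0$.
\end{proof}

Let $X\in\cO\cap\cN$. For $a<b$ we have
$$(\la-A)\int_a^be^{-\la t}X(t)\,dt=e^{-\la a}X(a)-e^{-\la b}X(b).$$
Since $A$ is closed, $(\la-A)\widetilde X(\la)=X(0)$ for $\Re\la\ne0$. Thus $\widetilde X$ agrees with $R(\cdot,A)X(0)$ on $\varrho(A)\setminus i\R$, and it extends holomorphically to $\C\setminus iK$.

From now on we assume that $K$ has empty interior. Fix a countable dense subset of $\R\setminus K$, and let $\cJ$ be the family of bounded open intervals with endpoints in this subset. For $J\in\cJ$ let $\Gamma_J$ be the positively oriented circle with diameter $iJ$. We define the \emph{spectral component} of $X$ in $J$ as the entire function
$$X_J(z):=\frac1{2\pi i}\int_{\Gamma_J}e^{\la z}\widetilde X(\la)\,d\la,\qquad z\in\C .$$
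It depends linearly and Borel measurably on $X$.

\begin{lemma}\label{lem:comp}
Let $X\in\cO\cap\cN$ and $J\in\cJ$.
\begin{enumerate}
\item We have $(X(\cdot+s))_J=X_J(\cdot+s)$ for all $s\in\R$, and $X_J|_\R\in\cO$.
\item We have $X_J=0$ if and only if $\widetilde X$ extends holomorphically to the disc bounded by $\Gamma_J$.
\item The map $X\mapsto(X_J)_{J\in\cJ}$ is injective on $\cO\cap\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The Carleman transform of $X(\cdot+s)$ differs from $e^{\la s}\widetilde X(\la)$ by the entire function $\int_0^se^{\la(s-t)}X(t)\,dt$. This gives the first claim. The second follows because $X(\cdot+s)=S(s)X(\cdot)$ for $s\ge0$.

(b): The function $\widetilde X$ is holomorphic on an annulus containing $\Gamma_J$, and $X_J=0$ says that its Laurent coefficients of negative index vanish. In that case the Laurent series defines a holomorphic function on the disc, which agrees with $\widetilde X$ on both half-discs. The converse is Cauchy's theorem.

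(c): If all $X_J$ vanish, then $\widetilde X$ is entire by (b), and Proposition~\ref{prop:entire} applies.
\end{proof}

\section{Stationary orbits and eigenvectors}\label{sec:eigen}

We begin with a rigidity property of stationary entire functions. Counting real zeros for this purpose is an idea of Shkarin \cite{Sh}, who used it to show that the spectrum of a frequently hypercyclic operator has no isolated points.

\begin{lemma}\label{lem:rigid}
Let $Z$ be a random $E$-valued entire function whose law is invariant under real translations. Almost surely, if $Z$ is of exponential type zero, then $Z$ is constant.
\end{lemma}

\begin{proof}
Since countably many functionals $\Re\lb\cdot,x^*\rb$ separate the points of $E$, it suffices to consider the entire function $f$ which equals $\Re\lb Z,x^*\rb$ on $\R$. It is of type zero whenever $Z$ is. Suppose that with positive probability $f$ is non-constant and of type zero. This event is translation invariant, so after conditioning we may assume that it is certain.

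The variable $\arctan f(1)-\arctan f(0)$ has mean zero on every invariant event. Hence $f$ is almost surely not strictly monotone on $\R$, and $f'$ has a real zero. By stationarity, $f'$ vanishes somewhere in $[0,1)$ with probability $p>0$. By the ergodic theorem, with positive probability $f'$ has at least $pN/2$ zeros in $[0,N)$ for all large $N$. But $f'\not\equiv0$ is of type zero, so by Jensen's formula it has $o(N)$ zeros in $\{|z|\le N\}$.
\end{proof}

\begin{theorem}\label{thm:countable}
If $K$ is countable, the following assertions are equivalent:
\begin{enumerate}
\item the only $S$-invariant probability measure is $\delta_0$;
\item $A$ has no eigenvalue on the imaginary axis.
\end{enumerate}
If $K$ is discrete, every $S$-invariant probability measure is concentrated on the closed linear span $E_0$ of the eigenvectors of $A$ with imaginary eigenvalues.
\end{theorem}

\begin{proof}
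Let $\theta$ be uniformly distributed on $[0,2\pi)$. If $Av=i\xi v$, the law of $e^{i\theta}v$ is $S$-invariant. This proves (a)$\Rightarrow$(b).

Let $X$ be a stationary orbit independent of $\theta$. By Theorem~\ref{thm:log} and Lemma~\ref{lem:comp}(a), for $\xi\in K$ and $J\in\cJ$ the law of $z\mapsto e^{i\theta-i\xi z}X_J(z)$ is invariant under real translations. There are only countably many pairs $(\xi,J)$. By Lemma~\ref{lem:rigid}, almost every path therefore has the following property: whenever one of the functions $e^{-i\xi z}X_J(z)$ is of type zero, it is constant.

Fix such a path $X\in\cN$, and let $i\Sigma\subseteq iK$ be the closed set of points to which $\widetilde X$ does not extend holomorphically. Let $\xi$ be an isolated point of $\Sigma$, and choose $J\in\cJ$ with $J\cap\Sigma=\{\xi\}$. Shrinking $\Gamma_J$ to arbitrarily small circles around $i\xi$, we see that $e^{-i\xi z}X_J(z)$ is of type zero. Hence $X_J(t)=e^{i\xi t}v$. By Lemma~\ref{lem:comp} we have $v\ne0$ and $S(t)v=e^{i\xi t}v$, that is, $Av=i\xi v$.

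If $X\ne0$, then $\Sigma$ is non-empty by Proposition~\ref{prop:entire}. Being closed and countable, it has an isolated point. This proves (b)$\Rightarrow$(a).

If $K$ is discrete, every point of $\Sigma$ is isolated, and so every $X_J$ takes values in $E_0$. Let $Q:E\to E/E_0$ be the quotient map. As in Lemma~\ref{lem:comp}(b), the Carleman transform $Q\widetilde X$ of $QX$ is entire. Hence $QX=0$ by Proposition~\ref{prop:entire}.
\end{proof}

The theorem has a deterministic consequence, which may be viewed as a weak form of the Arendt--Batty--Lyubich--V\~u theorem for unbounded semigroups. The passage from orbits to measures follows Grivaux and Matheron \cite{GM}.

\begin{corollary}
Suppose that $E$ is reflexive, $K$ is countable, and $A$ has no imaginary eigenvalues. Then for all $x\in E$, $x^*\in E^*$ and $r,\eps>0$ the set
$$\{t\ge0:\ \|S(t)x\|\le r,\ |\lb S(t)x,x^*\rb|\ge\eps\}$$
has density zero.
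\end{corollary}

\begin{proof}
Let $m_T:=\frac1T\int_0^T\delta_{S(t)x}\,dt$. The closed balls $B_n$ of radius $n$ about $0$ are compact and metrisable in the weak topology. Given a sequence $T_j\to\infty$, we may pass to a subsequence along which $m_{T_j}|_{B_n}$ converges to a measure $\nu_n$ on $B_n$ for every $n$. The $\nu_n$ increase to a measure $\nu$ of mass at most $1$. For $s\ge0$ the total variation of $S(s)m_T-m_T$ is at most $2s/T$, so $S(s)\nu_n\le\nu_{n'}$ for $n'\ge\|S(s)\|n$. Hence $S(s)\nu\le\nu$, and equality holds because the masses agree. By Theorem~\ref{thm:countable}, $\nu$ is a multiple of $\delta_0$. The $m_{T_j}$-measure of the weakly closed set $\{y:\|y\|\le r,\ |\lb y,x^*\rb|\ge\eps\}$ therefore tends to $0$.
\end{proof}

Countability cannot be replaced by any weaker condition on the set $K$. The mechanism of the next example is that of \cite{BG}: white noise belongs to the space, but point masses do not.

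\begin{example}\label{ex:cantor}
Let $K_0\subseteq\R$ be closed and uncountable, and let $2<q<\infty$. We construct a bounded operator $A$ on a closed subspace of $\ell^q$ such that $\sigma(A)\subseteq iK_0$, $A$ has no eigenvalues, and $e^{tA}$ preserves a Gaussian measure different from $\delta_0$.

Give $\Delta:=\{0,1\}^\N$ the metric $8^{-n}$, where $n$ is the length of the longest common initial word. Let $\cA$ be the Banach algebra of complex Lipschitz functions on $\Delta$. Since $K_0$ contains a perfect set, there is an injective $\kappa\in\cA$ with values in $K_0$. For a finite word $u$ let $\Delta_u$ be the corresponding cylinder and put $\omega_u:=u000\ldots$. Let $E$ be the space of finitely additive complex measures $m$ on the clopen subsets of $\Delta$ with
$$\|m\|^q:=\sum_u|m(\Delta_u)|^q<\infty .$$
For $f\in\cA$ define
$$(fm)(\Delta_u):=\lim_{n\to\infty}\sum_{|v|=n,\ \Delta_v\subseteq\Delta_u}f(\omega_v)m(\Delta_v).$$
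The sums for $n$ and $n+1$ differ by at most $4^{-n}\Lip(f)\|m\|$. Hence the limit exists, and
$$|(fm)(\Delta_u)-f(\omega_u)m(\Delta_u)|\le2\cdot4^{-|u|}\Lip(f)\|m\| .$$
This estimate shows that $\|fm\|\le C\|f\|_\cA\|m\|$ and $f(gm)=(fg)m$. Put $Am:=i\kappa m$. Then $\sigma(A)\subseteq i\kappa(\Delta)$ and $e^{tA}m=e^{it\kappa}m$.

Suppose that $Am=i\kappa(\omega)m$. If $\omega\notin\Delta_u$, multiplication by $\one_{\Delta_u}/(\kappa-\kappa(\omega))\in\cA$ gives $m(\Delta_u)=0$. Thus $m$ is a multiple of $\delta_\omega$, and $\|m\|<\infty$ forces $m=0$.

Finally let $m$ be complex Gaussian white noise over the coin-tossing measure on $\Delta$. Then $\E\|m\|^q=c_q\sum_n2^n2^{-nq/2}<\infty$. Since $(fm)(\Delta_u)$ is the Wiener integral of $f\one_{\Delta_u}$, the measure $fm$ has the same law as $m$ whenever $|f|=1$. So the law of $m$ is invariant under $e^{tA}$.

If $K_0$ is symmetric, $A$ has the same properties when $E$ is regarded as a real space, since complexification only adds the conjugate spectrum.
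\end{example}

\section{Stationary orbits and entropy}\label{sec:entropy}

We write $\Ent$ for the Shannon entropy of a random variable with finitely many values, and $h(p):=-p\log p-(1-p)\log(1-p)$.

\begin{proposition}\label{prop:entropy}
Suppose that $K$ has measure zero, and let $X$ be a stationary orbit. Let $J\in\cJ$ and $x^*\in E^*$, put $\zeta_n:=\Re\lb X_J(n),x^*\rb$, and let $c\in\R$ satisfy $\P(\zeta_0=c)=0$. Then the variables $\chi_n:=\one_{\{\zeta_n>c\}}$ satisfy
$$\Ent(\chi_1,\dots,\chi_N)=o(N).$$
\end{proposition}

\begin{proof}
Fix $0<\eta<1/24$.

\smallskip
\emph{Step 1} -- We approximate $(\zeta_1,\dots,\zeta_N)$ by a vector in a fixed subspace of small dimension. Cover the compact null set $K\cap J$ by disjoint intervals $J_1,\dots,J_m\in\cJ$ contained in $J$, with centres $\xi_j$ and radii $r_j$ such that $\sum_jr_j\le\eta$. By Cauchy's theorem, $X_J=\sum_jX_{J_j}$. Put $d_j:=\lceil6r_jN\rceil$. For $\la\in\Gamma_{J_j}$ and $0\le t\le N$,
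$$\Big|e^{\la t}-e^{i\xi_jt}\sum_{k<d_j}\frac{(\la-i\xi_j)^kt^k}{k!}\Big|
\le\sum_{k\ge d_j}\Big(\frac{er_jN}{k}\Big)^k\le2^{1-d_j}.$$
Let $V_N\subseteq\R^N$ be spanned by the real and imaginary parts of the vectors $(n^ke^{i\xi_jn})_{n=1}^N$, where $j\le m$ and $k<d_j$. This space is not random, and its dimension $d$ is at most $12\eta N+2m$. Inserting the Taylor polynomials in the integrals defining $X_{J_j}$, we obtain a random vector $v\in V_N$ with
$$\max_{n\le N}|\zeta_n-v_n|\le\delta_N:=\|x^*\|\sum_j2^{1-d_j}r_j\max_{\Gamma_{J_j}}\|\widetilde X\| .$$
Clearly $\delta_N\to0$ almost surely.

\smallskip
\emph{Step 2} -- Put $\chi_n':=\one_{\{v_n>c\}}$. Any $d+1$ coordinates satisfy a non-trivial linear relation on $V_N$, and so they cannot realise all $2^{d+1}$ patterns of the inequalities $v_n>c$. By the Sauer--Shelah lemma \cite{Sa}, for large $N$ the vector $(\chi_1',\dots,\chi_N')$ takes at most $\sum_{k\le d}\binom Nk\le e^{Nh(d/N)}$ values. Moreover, for every $\delta>0$,
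$$\P(\chi_n\ne\chi_n')\le\P(|\zeta_0-c|\le\delta)+\P(\delta_N>\delta),$$
so $\max_{n\le N}\P(\chi_n\ne\chi_n')\to0$. By subadditivity of entropy,
$$\Ent(\chi_1,\dots,\chi_N)\le Nh(d/N)+\sum_{n=1}^Nh\big(\P(\chi_n\ne\chi_n')\big)\le Nh(12\eta)+o(N).$$
Now let $\eta\downarrow0$.
\end{proof}

The second part of the next theorem uses the disjointness of Bernoulli and zero entropy processes \cite{Fu}. We include the short argument, since no ergodicity is assumed.

\begin{theorem}[Independence]\label{thm:indep}
Suppose that $K$ has measure zero, and let $X$ be a stationary orbit.
\begin{enumerate}
\item The map $S(1)$ has zero entropy with respect to the law of $X(0)$.
\item If $(\omega_n)_{n\in\Z}$ are independent and identically distributed, and the sequence $(X(n),\omega_n)_{n\in\Z}$ is stationary, then $X$ is independent of $(\omega_n)_{n\in\Z}$.
\end{enumerate}
\end{theorem}

\begin{proof}
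Consider the processes $(\chi_n)_{n\in\Z}$ of Proposition~\ref{prop:entropy}. Let $J$ run through $\cJ$, let $x^*$ run through a countable set whose real parts separate points, and let $c$ run through a countable dense set of admissible values. These processes determine all $X_J(n)$, hence all $X_J$, and hence $X$, by Lemma~\ref{lem:comp} and Theorem~\ref{thm:log}. An injective Borel map between standard Borel spaces has a Borel inverse on its range \cite[Corollary 15.2]{Ke}. So these processes generate $\sigma(X)$ up to null sets.

Let $(\mathbf x_n)_{n\in\Z}$ be a vector formed from finitely many of them. By subadditivity, $\Ent(\mathbf x_1,\dots,\mathbf x_N)=o(N)$. The Kolmogorov--Sinai theorem shows that translation by $1$ has zero entropy for the law of $X$, and (a) follows by passing to a factor.

For (b), fix $m\ge1$. Let $f$ be a function of $(\omega_1,\dots,\omega_m)$ with finitely many values, and put $g:=(\mathbf x_1,\dots,\mathbf x_m)$. Let $f_j,g_j$ be the shifts of $f,g$ by $jm$. Since the $f_j$ are independent,
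\begin{align*}
N\Ent(f)=\Ent(f_1,\dots,f_N)&\le\Ent(g_1,\dots,g_N)+\sum_{j=1}^N\Ent(f_j\mid g_j)\\
&=o(N)+N\Ent(f\mid g).
\end{align*}
Thus $\Ent(f\mid g)=\Ent(f)$, that is, $f$ and $g$ are independent. By stationarity the same holds for every finite window of time, and (b) follows.
\end{proof}

\section{The stochastic Cauchy problem}\label{sec:scp}

Let now $E$ be a separable real Banach space and $H$ a separable real Hilbert space. Spectral notions refer to complexifications, so that $K$ is symmetric, and the preceding results are applied in the complexification of $E$. As in \cite{AHN}, we allow $B$ to be a bounded operator from $H$ into the extrapolation space $E_{-1}\supseteq E$. The semigroup extends to $E_{-1}$, and $R(\la,A)$ maps $E_{-1}$ boundedly into $E$.

We identify the two-sided cylindrical Brownian motion $W_H$ with the isonormal process $W(f)=\int_\R f\,dW_H$ on $L^2(\R;H)$. Put $\sigma_tf:=f(\cdot+t)$. The noise shifted by time $s$ is $W\circ\sigma_{-s}$. A bounded operator $T:L^2(\R;H)\to E$ is \emph{$\ga$-radonifying} if the sum
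$$W(T):=\sum_kW(e_k)Te_k$$
converges in $L^2(\Omega;E)$ for an orthonormal basis $(e_k)$. The $L^2$-norm of $W(T)$ makes these operators into a Banach space $\ga(L^2(\R;H),E)$. They are compact, and $\lb W(T),x^*\rb=W(T^*x^*)$; see \cite{Ne10}.

\begin{definition}
A \emph{stationary solution} of \SCP\ is an $E$-valued process $(U(t))_{t\in\R}$, defined on some probability space together with $W$, such that the joint law of $U(\cdot+s)$ and $W\circ\sigma_{-s}$ does not depend on $s$, and such that for all $s<t$ and $x^*\in E_{-1}^*$, almost surely,
\begin{equation}\label{eq:mild}
\lb U(t)-S(t-s)U(s),x^*\rb=W\big(\one_{(s,t)}B^*S(t-\cdot)^*x^*\big).
\end{equation}
\end{definition}

We assume neither adaptedness nor integrability nor path regularity. By Kolmogorov's theorem, the \emph{invariant measures} of \SCP\ are the laws of $U(0)$ for those stationary solutions in which $U(0)$ is independent of the noise on $\R_+$.

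\begin{lemma}\label{lem:hom}
Suppose that $K$ has measure zero. Let $X$ be an $E$-valued process, jointly stationary with $W$, which satisfies \eqref{eq:mild} with right-hand side $0$. Then $X$ has a modification which is a stationary orbit, and $X$ is independent of $W$.
\end{lemma}

\begin{proof}
Countably many $x^*\in E_{-1}^*$ separate the points of $E$, so $X(t)=S(t-s)X(s)$ almost surely for all $s<t$. The modification is $S(t-\lfloor t\rfloor)X(\lfloor t\rfloor)$. Now apply Theorem~\ref{thm:indep} to $\omega_n:=(W(\sigma_{-n}e_k))_k$, where $(e_k)$ is an orthonormal basis of $L^2(0,1;H)$.
\end{proof}

Assume that $K$ has measure zero, and write $\widehat f(\xi)=\int_\R e^{-i\xi r}f(r)\,dr$. The space $\cD$ of all $f\in L^2(\R;H)$ for which $\widehat f$ has compact support in $\R\setminus K$ is dense. For $f\in\cD$ put
$$T_0f:=\frac1{2\pi}\int_\R R(i\xi,A)B\widehat f(\xi)\,d\xi\ \in E.$$
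We say that $R(i\cdot,A)B$ \emph{represents an element of $\ga(L^2(\R;H),E)$} if $T_0$ extends to an operator $T$ in this space. By Plancherel's theorem this agrees with the usual meaning of the phrase for the complexified spaces. If $E$ is a Hilbert space, the condition reads
$$\int_\R\|R(i\xi,A)B\|_{\rm HS}^2\,d\xi<\infty .$$
For $f\in\cD$ the function $u(t):=T_0\sigma_tf$ is continuously differentiable and solves $u'=Au+Bf$ in $E_{-1}$. Hence
\begin{equation}\label{eq:voc}
T_0\sigma_tf-S(t-s)T_0\sigma_sf=\int_s^tS(t-r)Bf(r)\,dr,\qquad s<t.
\end{equation}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
If $K$ has Lebesgue measure zero, the following assertions are equivalent:
\begin{enumerate}
\item \SCP\ has a stationary solution;
\item \SCP\ has a Gaussian stationary solution;
\item $R(i\cdot,A)B$ represents an element $T$ of $\ga(L^2(\R;H),E)$.
\end{enumerate}
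In this situation the stationary solutions are, up to modification, precisely the processes
$$U=G+X,\qquad G(t):=W(T\sigma_t),$$
where $X$ is a stationary orbit independent of $W$.
\end{theorem}

\begin{proof}
Assume (c). By density, \eqref{eq:voc} holds for $T$ and all $f\in L^2(\R;H)$. Taking adjoints and applying $W$ shows that $G$ satisfies \eqref{eq:mild}. Shifting $W$ by $s$ replaces $G$ with $G(\cdot+s)$, so $G$ is a Gaussian stationary solution. Adding an independent stationary orbit gives another stationary solution. Conversely, if $U$ is any stationary solution, Lemma~\ref{lem:hom} applies to $U-G$. This proves (b) and the final assertion.

As (b)$\Rightarrow$(a) is trivial, it remains to prove (a)$\Rightarrow$(c). Let $U$ be a stationary solution.

\smallskip
\emph{Step 1} -- Choose increasing symmetric sets $I_n\subseteq\R\setminus K$, each a finite union of compact intervals, whose interiors exhaust $\R\setminus K$. Choose orthogonal projections $\pi_n$ of finite rank increasing to the identity of $H$. The formula $\widehat{P_nf}=\one_{I_n}\pi_n\widehat f$ defines increasing orthogonal projections $P_n$ in $L^2(\R;H)$, with ranges in $\cD$, which commute with translations.

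The operator $T_n:=T_0P_n$ is $\ga$-radonifying. Indeed, on each interval $[a,b]$ of $I_n$ the function $\Phi(\xi)=R(i\xi,A)B\pi_n$ satisfies $\Phi(\xi)=\Phi(a)+\int_a^\xi\Phi'(\eta)\,d\eta$. This exhibits $T_n$ as a finite sum of finite rank operators and Bochner integrals of such operators. Put $G_n(t):=W(T_n\sigma_t)$. By \eqref{eq:voc}, $G_n$ satisfies \eqref{eq:mild} with $W$ replaced by $W\circ P_n$.

\smallskip
\emph{Step 2} -- Fix $n$ and reflect the noise by putting $W':=W\circ(I-2P_n)$. This is an isonormal process which generates the same $\sigma$-algebra as $W$, and the reflection commutes with time shifts. On a suitable probability space we may therefore realise $(U,U',W)$ so that $(U,W)$ and $(U',W')$ both have the law of the given solution, and $U$ and $U'$ are conditionally independent given $W$. The law of the triple is determined by these requirements, and so it is invariant under time shifts.

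Since $W-W'-2W\circ P_n=0$, Lemma~\ref{lem:hom} applies to $X:=U-U'-2G_n$. Thus
$$U(0)-U'(0)=X(0)+2G_n(0),\qquad\text{with $X(0)$ independent of $G_n(0)$.}$$
Given $\eps>0$, choose a compact, convex, symmetric set $C\subseteq E$ with $\P(U(0)\notin C)<\eps$. This set does not depend on $n$. As $U'(0)$ has the same law as $U(0)$, we have $\P(X(0)+2G_n(0)\notin2C)<2\eps$. By independence and the symmetry of $G_n(0)$, the same estimate holds for $X(0)-2G_n(0)$. Subtracting, we obtain
$$\P(G_n(0)\notin C)<4\eps\qquad\text{for all }n.$$

\smallskip
\emph{Step 3} -- We have $T_n-T_{n-1}=T_n(P_n-P_{n-1})$, so the variables $G_n(0)=W(T_n)$ are partial sums of independent centred Gaussian variables. Their laws are uniformly tight by Step 2. By the It\^o--Nisio theorem \cite{IN} they converge almost surely, and being Gaussian they converge in $L^2(\Omega;E)$. Thus $T_n$ converges in $\ga(L^2(\R;H),E)$. Since $T_nf\to T_0f$ for $f\in\cD$, the limit extends $T_0$.
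\end{proof}

\begin{corollary}\label{cor:unique}
Let $K$ be countable. Then \SCP\ has exactly one stationary solution if and only if $R(i\cdot,A)B$ represents an element of $\ga(L^2(\R;H),E)$ and $A$ has no imaginary eigenvalues.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:countable} and~\ref{thm:main}. An eigenvector $v$ of the complexification, with eigenvalue $i\xi$, gives the non-zero stationary orbit $\Re(e^{i\theta+i\xi t}v)$ in $E$, where $\theta$ is uniform on $[0,2\pi)$.
\end{proof}

We return to invariant measures. The existence statement in the next corollary is the frequency domain form of the criterion of \cite{NW}, and the convolution formula is classical \cite{DZ}. What is new is the information on $\nu$ and the criterion for uniqueness.

\begin{corollary}\label{cor:inv}
Let $K$ have measure zero. Then \SCP\ has an invariant measure if and only if $R(i\cdot,A)B$ represents an element $T$ of $\ga(L^2(\R;H),E)$ which vanishes on $L^2(\R_+;H)$. The last requirement is redundant if $S$ is bounded.

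In this situation the invariant measures are the convolutions $\mu_\infty*\nu$, where $\mu_\infty$ is the law of $W(T)$ and $\nu$ is $S$-invariant, and every such $\nu$ has zero entropy. If $K$ is countable, the invariant measure is unique if and only if $A$ has no imaginary eigenvalues.
\end{corollary}

\begin{proof}
Let $U=G+X$ be a stationary solution. Then $U(0)=W(T\one_{\R_+})+Y$, where $Y$ is independent of the noise on $\R_+$. The conditional characteristic function of $U(0)$ given this noise is
$$\exp\big(i\lb W(T\one_{\R_+}),x^*\rb\big)\,\E e^{i\lb Y,x^*\rb}.$$
The second factor is non-zero for small $x^*$. Hence $U(0)$ is independent of the noise on $\R_+$ if and only if $T\one_{\R_+}=0$.

If $f$ is supported in $\R_+$, then \eqref{eq:voc} gives $Tf=S(-s)T\sigma_sf$ for $s<0$. As $s\to-\infty$ we have $\sigma_sf\to0$ weakly, so $T\sigma_sf\to0$ by compactness. For bounded $S$ this gives $Tf=0$.

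The remaining assertions follow from Theorems~\ref{thm:countable}, \ref{thm:indep} and~\ref{thm:main}. Here we use that $\mu_\infty*\nu$ determines $\nu$, because the characteristic function of $\mu_\infty$ has no zeros.
\end{proof}

In Hilbert spaces we also obtain a stochastic characterisation of exponential dichotomy.

\begin{corollary}
Let $E$ be a Hilbert space and let $K$ have measure zero. Then \SCP\ has a stationary solution for every rank one operator $B:\R\to E$ if and only if $S$ is hyperbolic.
\end{corollary}

\begin{proof}
If $S$ is hyperbolic, $R(i\cdot,A)x$ is the Fourier transform of an exponentially decaying function, and Theorem~\ref{thm:main} applies. Conversely, Theorem~\ref{thm:main} and the closed graph theorem give $\int_\R\|R(i\xi,A)x\|^2\,d\xi\le C\|x\|^2$. Let $\xi_0\notin K$ and $M:=\|R(i\xi_0,A)\|$. By the resolvent identity, $\|R(i\xi_0,A)x\|\le2\|R(i\xi,A)x\|$ for $|\xi-\xi_0|<1/M$. Squaring and integrating gives $M\le2C$. So the resolvent is bounded on a dense subset of $i\R$. It follows that $K$ is empty and that the resolvent is bounded on $i\R$, and $S$ is hyperbolic by \cite{Pr}.
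\end{proof}

Our last example shows that the hypothesis on $K$ in Theorem~\ref{thm:main} is optimal, even for Hilbert spaces, bounded generators and scalar noise.

\begin{example}\label{ex:positive}
Let $K_0\subseteq\R$ be closed, symmetric and of positive measure. We construct a Hilbert space $E$, a bounded operator $A$ with $\sigma(A)\subseteq iK_0$, and $B:\R\to E$, such that \SCP\ has a stationary solution but no square integrable one. In particular it has no Gaussian one. We may assume that $K_0$ is compact.

\smallskip
\emph{Step 1} -- Let $w(s):=1/(\pi(1+s^2))$. The translations $S(t)f=f(\cdot+t)$ form a $C_0$-group of linear growth on $L^2(\R,w\,ds)$. Let $F$ be the closure in this space of the real functions $f\in L^2(\R)$ with $\widehat f=0$ outside $K_0$. Convolution with a Schwartz function $\varphi$ is a Bochner integral of translations, and its action on $F$ depends only on $\widehat\varphi|_{K_0}$. Take $\widehat\varphi(\xi)=i\xi$ or $\widehat\varphi(\xi)=(\la-i\xi)^{-1}$ on $K_0$, where $\la\notin iK_0$. This shows that on every closed translation invariant subspace of $\ell^2(F)$ the generator is bounded and has spectrum in $iK_0$.

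We write $\|\cdot\|$ for the norm of $F^N$ and $\|\cdot\|_2$ for that of $L^2(\Omega;F^N)$. If $c\in F^N$ is square integrable on $\R$, then $\int_\R\|S(u)c\|^2\,du=\|c\|_{L^2(\R)}^2$. Hence
$$V_c^+(t):=\int_{-\infty}^tS(t-r)c\,dW(r),\qquad V_c^-(t):=-\int_t^\infty S(t-r)c\,dW(r)$$
are stationary solutions of $dU=AU\,dt+c\,dW$. Their difference $Z_c:=V_c^+-V_c^-$ is a stationary orbit with $\|Z_c(0)\|_2=\|c\|_{L^2(\R)}$. Furthermore,
\begin{equation}\label{eq:V}
\|V_c^+(0)\|_2^2=\int_\R w(s)\int_s^\infty|c(u)|^2\,du\,ds,\qquad
\|V_c^-(0)\|_2^2=\int_\R w(s)\int_{-\infty}^s|c(u)|^2\,du\,ds .
\end{equation}

\smallskip
\emph{Step 2} -- Fix $0<\eps\le\frac14$. Let $\theta$ be uniform on $[0,2\pi)$ and independent of $W$. Consider the Fej\'er kernel and its dilate
$$\phi_N(x):=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e^{ijx},\qquad m(s):=\phi_N(\theta+s/L).$$
As $L\to\infty$ we have $\int_\R m^2w\,ds\to\phi_N(\theta)^2$, and $\phi_N(\theta)\to0$ in probability as $N\to\infty$. By continuity of translation in $L^1(\R)$, the symmetric set $K':=\bigcap_{|j|<N}(K_0-j/L)$ has positive measure for large $L$. So we can choose first $N$ and then $L$ such that $K'$ has positive measure and
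\begin{equation}\label{eq:small}
\P\Big(\int_\R m^2w\,ds>\eps^3\Big)<\eps .
\end{equation}
Let $\beta\in L^2(\R)$ be real and of norm one, with $\widehat\beta=0$ outside $K'$. Put $t_a:=2\pi aL/N$ for $0\le a<N$. For $\rho>0$ define $b\in F^N$ and a bounded operator $\Psi:F^N\to F$ by
$$b_a(s):=N^{-1/2}\beta(s+t_a-\rho),\qquad(\Psi y)(s):=N^{-1/2}\sum_{a=0}^{N-1}y_a(s-t_a+2\rho).$$
Then $\Psi$ commutes with translations, $\Psi b=\beta(\cdot+\rho)$, and both $b$ and $\Psi b$ have $L^2(\R)$-norm one. As $\rho\to\infty$, the function $b$ moves to the right and $\Psi b$ moves to the left. By \eqref{eq:V} we can fix $\rho$ such that
$$\|b\|,\quad\|\Psi b\|,\quad\|V_b^-(0)\|_2,\quad\|V_{\Psi b}^+(0)\|_2$$
are all less than $\eps$. Let $E_\eps\subseteq F^{N+1}$ be the graph of $\Psi$, and consider \SCP\ on $E_\eps$ with noise vector $(b,\Psi b)$.

\smallskip
\emph{Step 3} -- This problem has a stationary solution which is small in probability. By the choice of $K'$ we have $m\,S(u)b\in F^N$ for all $u\in\R$. Since $\sum_am(\cdot-t_a)=N$, we also have $\Psi(m\,S(u)b)=S(u)\Psi b$. Therefore
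$$Y(t):=m(\cdot+t)Z_b(t)$$
is a stationary orbit in $F^N$, jointly stationary with $W$, and $\Psi Y=Z_{\Psi b}$. Moreover $\E(\|Y(0)\|^2\mid\theta)=\int_\R m^2w\,ds$, so \eqref{eq:small} gives $\P(\|Y(0)\|>\eps)\le2\eps$. The process $V_b^-+Y$ is mapped by $\Psi$ to $V_{\Psi b}^-+Z_{\Psi b}=V_{\Psi b}^+$. Hence
$$U_\eps:=(V_b^-+Y,\ V_{\Psi b}^+)$$
is a stationary solution in $E_\eps$.

\smallskip
\emph{Step 4} -- No stationary solution $(U,\Psi U)$ in $E_\eps$ is small in mean square. To see this, suppose that it is square integrable, and consider the stationary orbit $X:=U-V_b^-$. By stationarity and the Cauchy--Schwarz inequality,
$$\|\Psi X(0)\|_2\le N^{-1/2}\sum_a\|X_a(0)\|_2\le\|X(0)\|_2\le\|U(0)\|_2+\eps .$$
Since $Z_{\Psi b}=V_{\Psi b}^++\Psi X-\Psi U$, it follows that $1\le\|U(0)\|_2+\|\Psi U(0)\|_2+2\eps$. Thus $\|U(0)\|_2^2+\|\Psi U(0)\|_2^2\ge\frac18$.

\smallskip
\emph{Step 5} -- Let $E$ be the Hilbert sum of the spaces $E_{\eps_n}$ with $\eps_n=2^{-n}$, $n\ge2$. The noise vectors are square summable and define $B:\R\to E$. Construct the solutions $U_{\eps_n}$ with the same $W$ and with independent phases $\theta_n$. By Steps 2 and 3 and the Borel--Cantelli lemma, $\sum_n\|U_{\eps_n}(t)\|<\infty$ almost surely for each $t$. So $(U_{\eps_n})_{n\ge2}$ is a stationary solution in $E$. By Step 4, every stationary solution in $E$ has infinite second moment.
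\end{example}

Example~\ref{ex:cantor} uses $q>2$ in an essential way, and we do not know the exact threshold for uniqueness in Hilbert spaces. The discrete time example of \cite{Zh} indicates that some restriction on $K$ remains necessary there.

\begin{problem}
For which closed sets $K_0\subseteq\R$ are assertions (a) and (b) of Theorem~\ref{thm:countable} equivalent for all $C_0$-semigroups on Hilbert spaces with $K\subseteq K_0$?
\end{problem}

\end{document}
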